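\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\dist}{\operatorname{dist}}
\def\al{\alpha}
\def\dl{\delta}
\def\eps{\varepsilon}
\def\lm{\lambda}
\def\sg{\sigma}
\def\om{\omega}
\def\8{\infty}

\begin{document}

\title[The Hilbert transform on Morrey spaces]
{Two-weight norm inequalities for the Hilbert transform on Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

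\begin{abstract}
For arbitrary weights and all $1<p,q<\8$, the Hilbert transform is shown to
map the Morrey space $L^{p,\lm}(v)$ into $L^{q,\kappa}(u)$ if and only if two
square function testing conditions hold. When $p=q=2$ these are equivalent to
scalar testing conditions with an auxiliary weight, of the kind introduced by
Tanaka for the maximal operator. For every $p=q\ne2$ such a reduction to
weighted $L^p$ inequalities is shown to be impossible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This paper determines the pairs of weights for which the Hilbert transform
acts between two weighted Morrey spaces. No doubling or Muckenhoupt condition
is assumed of either weight.

Intervals are bounded, and $|I|$ is the length of $I$. A weight is a
non-negative locally integrable function on $\R$ that is not zero almost
everywhere. A weight $w$ is identified with the measure $dw=w\,dx$.
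For $1\le p<\8$ and $0<\lm<1$, the weighted Morrey space $L^{p,\lm}(w)$ has
the norm
$$
\|f\|_{L^{p,\lm}(w)}
=\sup_I\Big(\frac1{|I|^{\lm}}\int_I|f|^pw\,dx\Big)^{1/p}.
$$
The K\"othe dual $X'$ of such a space $X$ is normed by
$\|h\|_{X'}=\sup\{\int|fh|\,dx:\|f\|_X\le1\}$.
We write $L^1_c$ for the integrable functions of compact support, and for
$f\in L^1_c$ we let
$$
Hf(x)={\rm p.v.}\int\frac{f(y)}{x-y}\,dy.
$$

On Lebesgue spaces the two-weight problem for $H$ is solved by testing
conditions. The $L^2$ theorem is due to Lacey, Sawyer, Shen and Uriarte-Tuero
\cite{LSSU} and Lacey \cite{La}, and to Hyt\"onen \cite{Hy} for general
measures. Hyt\"onen and Vuorinen conjectured that in $L^p$ it is enough to
test on square functions formed from intervals. This is proved in the recent
preprint \cite{Q}.

On Morrey spaces, Tanaka \cite{Ta1} studied the two-weight problem for the
Hardy--Littlewood maximal operator $M$. Following Adams and Xiao \cite{AX},
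he used auxiliary weights $b$ whose Choquet integral with respect to the
Hausdorff content $\cH^{\lm}$ is bounded. His test functions are
$$
\sg_b1_I,\qquad\sg_b=(bv)^{1-p'}.
$$
On the line his result is the following.

\begin{proposition}[{\cite[Theorem 3.1 (II)]{Ta1}}]\label{prp1.1}
Let $1<p\le q<\8$. Suppose that
$\|1_I\|_{L^{q,\lm}(u)}\|1_I\|_{L^{p,\lm}(v)'}\le C|I|$ for all intervals $I$.
Suppose also that for each interval $I_0$ there is $b\in A_1$ with
$\int b\,d\cH^{\lm}\le1$ and
$$
\Big(\frac1{|I_0|^{\lm}}\int_IM[\sg_b1_I]^qu\,dx\Big)^{1/q}
\le C\sg_b(I)^{1/p},\qquad I\subset I_0.
$$
Then $M$ maps $L^{p,\lm}(v)$ into $L^{q,\lm}(u)$.
\end{proposition}

The maximal operator was studied further in \cite{Ta2,DR,Le}. For $H$,
Samko \cite{Sam} found the admissible power weights, Nakamura and Sawano
\cite{NS} treated one-weight inequalities, and Ho \cite{Ho} gave sufficient
conditions for two weights. We know of no earlier necessary and sufficient
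condition for general pairs of weights, even when $p=q=2$.

Our main result (Theorem \ref{thm3.1}) gives such a condition for all
exponents. The Hilbert transform maps $L^{p,\lm}(v)$ into $L^{q,\kappa}(u)$
if and only if it passes a square function test on Tanaka's functions
$\sg_b1_I$, and a dual test on the functions $u1_I$.

We also decide when one weight $b$ for each $I_0$ is enough, as it is in
Proposition \ref{prp1.1}. If $p=q=2$, the scalar testing conditions of that
form are necessary as well as sufficient (Theorem \ref{thm4.1}). If
$p=q\ne2$, the Morrey inequality can hold although it does not come from
weighted $L^p$ inequalities in this way (Theorem \ref{thm4.2}). In the
appendix we remove $b$ from the criterion altogether when $v^{1-p'}$ has lower
dimension greater than $\lm$, for instance when $v\equiv1$; the weight $u$
remains arbitrary (Proposition \ref{prp5.1}).

Because of Theorem \ref{thm4.2}, the weight $b$ cannot be chosen in advance
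so as to apply the $L^p$ theory. Instead, for each pair of functions in the
bilinear form we construct a weighted $L^2$ inequality which controls that
pair. Separation arguments and maximal function majorants of this sort go back
to Maurey \cite{Ma} and Rubio de Francia (see \cite{GR}). The additional
difficulty here is that the test functions depend on the weight being
constructed, and that the maximal operator of $\sg_b$ need not respect the
Morrey norm. A fixed point argument deals with both. The $L^2$ inequality then
follows from the local $Tb$ theorem of Sawyer, Shen and Uriarte-Tuero
\cite{SSU}, which is the one deep result that we use. We verify its energy
hypothesis through the monotonicity of the kernel $1/x$, and so our results
are confined to the line.

Constants $C$ may vary from line to line. Unless stated otherwise they do not
depend on $u$ and $v$. The notation $A\approx B$ means $A\le CB$ and
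$B\le CA$.

\section{Auxiliary weights and an $L^2$ inequality}\label{sec2}
For a weight $\tau$ let
$M_{\tau}\phi(x)=\sup_{I\ni x}\tau(I)^{-1}\int_I|\phi|\,d\tau$, and let
$A_r(\tau)$ be the Muckenhoupt class formed with $\tau$-averages over
intervals. Intervals with $\tau(I)=0$ are ignored. The substitution
$x\mapsto\int_0^x\tau$ turns $\tau$ into Lebesgue measure on a connected
subset of $\R$ and preserves intervals. Hence the classical theory \cite{GR}
holds with constants independent of $\tau$. In particular:
\begin{itemize}
\item $M_{\tau}$ is of weak type $(1,1)$ and is bounded on $L^r(\tau)$, $r>1$;
\item if $0<M_{\tau}\phi<\8$ a.e., then $(M_{\tau}\phi)^a$ lies in $A_1(\tau)$
for $0\le a<1$, and so in $A_2(\tau)$ for $|a|<1$, with constants depending
only on $a$;
\item weights in $A_2(\tau)$ satisfy a reverse H\"older inequality.
\end{itemize}

We need only an explicit part of Tanaka's class of auxiliary weights.

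\begin{definition}\label{def2.1}
Fix $\lm<\theta<1$. For $J$ in the family $\cD$ of dyadic intervals put
$$
\beta_J(x)=|J|^{\theta-\lm}\big(|J|+\dist(x,J)\big)^{-\theta}.
$$
Let $\cB$ be the set of all sums $\sum_{J\in\cD}c_J\beta_J$ with $c_J\ge0$ and
$0<\sum_Jc_J\le1$.
\end{definition}

\begin{lemma}\label{lem2.2}
Let $1<p<\8$, $v>0$ a.e., and $X=L^{p,\lm}(v)$.
\begin{enumerate}
\item[{\rm(i)}] $\|f\|_X^p\approx\sup_{b\in\cB}\int|f|^pbv\,dx$.
\item[{\rm(ii)}] Let $\tau$ be a weight, for example $\tau\equiv1$, such that
for some $\dl>\theta$
\begin{equation}\label{2.1}
\tau(J)\le C(|J|/|I|)^{\dl}\tau(I)\quad\text{for all intervals }J\subset I.
\end{equation}
Then $\cB\subset A_1(\tau)$ with uniform constants, and $\cB\cup\{0\}$ is
compact in $L^1_{\rm loc}(\tau)$.
\item[{\rm(iii)}] If $h\in X'$, then $\int|h|^{p'}\sg_b\,dx<\8$ for some
$b\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
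Summing over dyadic annuli around $J$ and using $\theta>\lm$, we get
$\int|f|^p\beta_Jv\le C\|f\|_X^p$. Conversely, each interval $I$ meets some
$J(I)\in\cD$ of comparable length, and $\beta_{J(I)}\ge c|I|^{-\lm}$ on $I$.
This proves (i).

For (ii), fix $I$ and $J$ and let $d=|J|+\sup_{x\in I}\dist(x,J)$. For
$k\ge1$, the set $\{x\in I:|J|+\dist(x,J)\le2^{-k}d\}$ is an interval of
length at most $2^{1-k}d$, and it is empty unless $|I|\ge d/2$. By
\eqref{2.1} its $\tau$-measure is at most $C2^{-k\dl}\tau(I)$. Therefore
$$
\int_I\beta_J\,d\tau\le C\tau(I)|J|^{\theta-\lm}d^{-\theta}
=C\tau(I)\inf_I\beta_J.
$$
This is the $A_1(\tau)$ condition, and it passes to sums. For fixed $I$ the
right side exceeds a given $\eps>0$ for only finitely many $J\in\cD$. So the
map $(c_J)\mapsto\sum c_J\beta_J$ is continuous on the set
$\{c_J\ge0,\ \sum c_J\le1\}$, which is compact in the product topology.

For (iii) we use that the K\"othe dual of the unweighted Morrey space is the
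block space (\cite{ST}; see \cite[Lemma 2.6]{Ta1}). Thus, after multiplying
$h$ by a constant, $hv^{-1/p}=\sum_jt_ja_j$, where $t_j\ge0$, $\sum t_j=1$,
$a_j$ is supported in an interval $I_j$, and
$\|a_j\|_{p'}\le|I_j|^{-\lm/p}$. Let $b=\sum t_j\beta_{J(I_j)}$. Since
$(y,z)\mapsto|y|^{p'}z^{1-p'}$ is convex,
\[
\int|h|^{p'}\sg_b\,dx
\le\sum_jt_j\int|a_j|^{p'}\beta_{J(I_j)}^{1-p'}\,dx\le C.\qedhere
\]
\end{proof}

For an interval $I$ and measures $\mu,\nu$ put
$$
P(I,\mu)=\int\frac{d\mu(y)}{(|I|+\dist(y,I))^2},
\qquad
E(I,\nu)=\inf_{c\in\R}\int_I|x-c|^2\,d\nu(x).
$$
Let $H_{\dl,R}$ be the smooth truncations of $H$ used in \cite{SSU}. All that
we need to know about the kernel of $H_{\dl,R}$ is that it is odd, equals
$1/x$ for $\dl\le|x|\le R$, is bounded by $C\min(1/\dl,1/|x|)$, and vanishes
for $|x|\ge CR$. For absolutely continuous measures the local $Tb$ theorem
gives the following.

\begin{lemma}[\cite{SSU}]\label{lem2.3}
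Let $\mu,\nu$ be weights and $r>2$. Suppose that the following three
conditions hold, and that they also hold with $\mu$ and $\nu$ interchanged.
\begin{enumerate}
\item[{\rm(A)}] $\mu(I)P(I,\nu)\le T^2$ for every interval $I$.
\item[{\rm(T)}] For every interval $I$ there is $\varphi_I$, supported in $I$,
with $\int\varphi_I\,d\mu=\mu(I)$, $\int|\varphi_I|^r\,d\mu\le C_0\mu(I)$ and
$\int_I|H_{\dl,R}[\varphi_I\mu]|^2\,d\nu\le T^2\mu(I)$ for all $\dl,R$.
\item[{\rm(E)}] $\sum_JP(J,\mu1_I)^2E(J,\nu)\le T^2\mu(I)$ for every interval
$I$ and every family of disjoint intervals $J\subset I$.
\end{enumerate}
Then $\|H_{\dl,R}[\phi\mu]\|_{L^2(\nu)}\le CT\|\phi\|_{L^2(\mu)}$ for all
$\dl,R$, where $C$ depends only on $r$ and $C_0$.
\end{lemma}

We deduce that the test functions in the $L^2$ theorem may be changed by $A_2$
factors, with no side conditions.

\begin{proposition}\label{prp2.4}
Let $\sg,\om$ be weights, $G\in A_2(\sg)$ and $g\in A_2(\om)$. Suppose that
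for every interval $I$
\begin{equation}\label{2.2}
\int|H[\sg1_I]|^2\,\frac{d\om}g\le T^2\int_IG\,d\sg,
\qquad
\int|H[\om1_I]|^2\,\frac{d\sg}G\le T^2\int_Ig\,d\om.
\end{equation}
Then, with $C$ depending only on the two $A_2$ constants,
$$
\int|H[\phi\sg]|^2\,\frac{d\om}g\le CT^2\int|\phi|^2G\,d\sg,
\qquad\phi\sg\in L^1_c.
$$
\end{proposition}

\begin{proof}
Put $\mu=\sg/G$, $\nu=\om/g$ and $\rho=G\sg$. Then
\begin{equation}\label{2.3}
\sg(I)^2\le\mu(I)\rho(I)\le C\sg(I)^2,
\qquad
\|H[\sg1_I]\|_{L^2(\nu)}^2\le T^2\rho(I).
\end{equation}
We check (A), (T) and (E) with $CT$ in place of $T$; the other three
conditions follow by symmetry. Lemma \ref{lem2.3} and Fatou's lemma then
finish the proof, because $H_{\dl,R}f\to Hf$ a.e.\ for $f\in L^1_c$. We may
assume that $\sg(I)>0$.

\smallskip\noindent{\bf The condition (A)}\ \
For $x\notin I$ we have $|H[\sg1_I](x)|\ge\sg(I)/(|I|+\dist(x,I))$. Hence
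\eqref{2.3} gives $\mu(I)P(I,\nu1_{\R\setminus I})\le CT^2$. Now cut $I$ into
intervals $I',I''$ of equal $\mu$-measure. Applying the last estimate to each
of them, we obtain
$$
\mu(I)\nu(I)=2\mu(I')\nu(I'')+2\mu(I'')\nu(I')\le CT^2|I|^2.
$$
The two estimates together give (A).

\smallskip\noindent{\bf The condition (T)}\ \
Take $\varphi_I=\mu(I)\sg(I)^{-1}G1_I$. Then $\int\varphi_I\,d\mu=\mu(I)$.
The reverse H\"older inequality for $G$ and \eqref{2.3} give
$\int\varphi_I^{2+\eps}d\mu\le C\mu(I)$ for some $\eps>0$. By \eqref{2.3}
again, it remains to show that
$\|H_{\dl,R}[\sg1_I]\|_{L^2(\nu)}^2\le CT^2\rho(I)$.

The kernel of $H_{\dl,R}$ is a difference of two kernels $k$, each of which,
for some $d>0$, equals $1/x$ for $|x|\ge d$ and is bounded by $C/d$. Partition
$\R$ into intervals $J$ of length $d$, and put $J^*=I\cap3J$. On $J$,
$$
|k*(\sg1_I)|\le|H[\sg1_I]|+|H[\sg1_{J^*}]|+C\sg(J^*)/d.
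$$
By \eqref{2.3} and (A), $\sg(J^*)^2\nu(J)\le CT^2d^2\rho(J^*)$. Since
$\sum_J\rho(J^*)\le3\rho(I)$, the required bound follows from \eqref{2.3}.

\smallskip\noindent{\bf The condition (E)}\ \
Take all intervals to be open, and fix the disjoint family $\{J\}$. We begin
with the monotonicity argument of \cite{LSU}. If $\tau\ge0$ is in $L^1_c$ and
vanishes on $J$, then for $x,x'\in J$
$$
|H\tau(x)-H\tau(x')|
=|x-x'|\int\frac{d\tau(y)}{|x-y||x'-y|}\ge|x-x'|P(J,\tau).
$$
Squaring and integrating gives $P(J,\tau)^2E(J,\nu)\le\int_J|H\tau|^2d\nu$.
We use this with $\tau=\sg1_F-\sg1_J$, where $F\supset J$ is an interval.
Moreover, by \eqref{2.3} and (A),
$$
P(J,\sg1_J)^2E(J,\nu)\le\sg(J)^2\nu(J)|J|^{-2}\le CT^2\rho(J).
$$
Therefore, for every interval $F$,
\begin{equation}\label{2.4}
\sum_{J\subset F}P(J,\sg1_F)^2E(J,\nu)\le CT^2\rho(F).
\end{equation}

We must replace $\sg$ by $\mu$. Let $t=\mu(I)/\sg(I)$ and $\Omega_0=I$. For
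$k\ge1$ let $\Omega_k$ be the union of the intervals $Q\subset I$ with
$\mu(Q)>2^kt\sg(Q)$. The reverse H\"older inequality for $1/G$ and the maximal
theorem give $\sg(\Omega_k)\le C2^{-k(1+\eps)}\sg(I)$. A finite cover by
intervals has a subcover of overlap at most two. So each component $F$ of
$\Omega_k$ satisfies $\mu(F)\ge2^{k-1}t\sg(F)$, and \eqref{2.3} yields
\begin{equation}\label{2.5}
\rho(\Omega_k)\le C(2^kt)^{-1}\sg(\Omega_k)
\le C2^{-k(2+\eps)}t^{-1}\sg(I).
\end{equation}
Each interval $Q\subset I$ lies in $\Omega_k$ for some $k\ge0$ such that
$\mu(Q)\le2^{k+1}t\sg(Q)$. The nonempty superlevel sets of
$1_I(y)(|J|+\dist(y,J))^{-2}$ are intervals $Q$ with $J\subset Q\subset I$.
Integrating over the levels, we get
$$
P(J,\mu1_I)\le\sum_{k:\,J\subset\Omega_k}2^{k+1}t\,P(J,\sg1_{F_k(J)}),
$$
where $F_k(J)$ is the component of $\Omega_k$ containing $J$. By Minkowski's
inequality, \eqref{2.4} and \eqref{2.5},
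\[
\Big(\sum_JP(J,\mu1_I)^2E(J,\nu)\Big)^{1/2}
\le CT\sum_{k\ge0}2^kt\,\rho(\Omega_k)^{1/2}\le CT\mu(I)^{1/2}.\qedhere
\]
\end{proof}

\section{Two-weight norm inequalities}\label{sec3}
We can now state and prove the main result.

\begin{theorem}\label{thm3.1}
Let $1<p,q<\8$ and $0<\lm,\kappa<1$, and let $u,v$ be weights with $v>0$ a.e.
Write $X=L^{p,\lm}(v)$ and $Y=L^{q,\kappa}(u)$. In the statements below,
$\{I_j\}$ is any finite family of intervals and the $a_j$ are any real
numbers.
\begin{enumerate}
\item[{\rm(a)}] For every $f\in L^1_c$,
$$\|Hf\|_Y\le c_1\|f\|_X.$$
\item[{\rm(b)}] For every $b\in\cB$ such that $\sg_b=(bv)^{1-p'}$ is locally
integrable,
$$
\Big\|\Big(\sum_j|a_jH[\sg_b1_{I_j}]|^2\Big)^{1/2}\Big\|_Y
\le c_2\Big\|\Big(\sum_j|a_j\sg_b1_{I_j}|^2\Big)^{1/2}\Big\|_X.
$$
\item[{\rm(c)}] For every interval $I_0$ containing all the $I_j$,
$$
\Big\|\Big(\sum_j|a_jH[u1_{I_j}]|^2\Big)^{1/2}\Big\|_{X'}
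\le c_3|I_0|^{\kappa/q}
\Big\|\Big(\sum_j|a_j1_{I_j}|^2\Big)^{1/2}\Big\|_{L^{q'}(u)}.
$$
\end{enumerate}
Then:
\begin{enumerate}
\item[{\rm(I)}] {\rm(a)} implies {\rm(b)} and {\rm(c)}, with
$c_2+c_3\le Cc_1$;
\item[{\rm(II)}] {\rm(b)} and {\rm(c)} together imply {\rm(a)}, with
$c_1\le C(c_2+c_3)$.
\end{enumerate}
Here $C$ depends only on $p,q,\lm$ and $\theta$.
\end{theorem}

Throughout the proof we fix an interval $I_0$ with $u(I_0)>0$ and put
$$
\om=|I_0|^{-\kappa}u1_{I_0},\qquad r=q'.
$$
The norm of $Y$ is the supremum over $I_0$ of the norms of $L^q(\om)$. For
this $I_0$, the statement (c) says that, for arbitrary intervals $I_j$,
\begin{equation}\label{3.1}
\Big\|\Big(\sum_j|a_jH[\om1_{I_j}]|^2\Big)^{1/2}\Big\|_{X'}
\le c_3\Big\|\Big(\sum_ja_j^21_{I_j}\Big)^{1/2}\Big\|_{L^r(\om)}.
\end{equation}

\subsection{Proof of Theorem \ref{thm3.1} (I)}
Let $H_0=H$, and for $\eps>0$ let $H_{\eps}$ be convolution with
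$x/(x^2+\eps^2)$. As in \cite{LiT}, we average modulations. By Fubini's
theorem,
$$
H_{\eps}f(x)=\int\big(Hf(x)-e^{itx}H[e^{-it\cdot}f](x)\big)
\frac{\eps}2e^{-\eps|t|}\,dt.
$$
So (a) holds for $H_{\eps}$ with constant $Cc_1$. Given finitely many
$f_j\in L^1_c$, let $S=(\sum f_j^2)^{1/2}$. Krivine's theorem
\cite[Theorem 1.f.14]{LT} says that a bounded linear operator between Banach
lattices satisfies the corresponding square function inequality, with at most
$C$ times its norm. Apply it to the operator $\phi\mapsto H_{\eps}[\phi S]$
from $L^{\8}$ to $L^q(\om)$ and the functions $f_j/S$. We obtain
\begin{equation}\label{3.2}
\Big\|\Big(\sum_j|H_{\eps}f_j|^2\Big)^{1/2}\Big\|_{L^q(\om)}
\le Cc_1\|S\|_X,\qquad\eps\ge0.
\end{equation}
The case $\eps=0$ contains (b).

Next let $\eps>0$, $\psi_j=a_j1_{I_j}$ and
$\Psi=(\sum_j|H_{\eps}[\psi_j\om]|^2)^{1/2}$. For $0\le f\in L^1_c$ put
$f_j=fH_{\eps}[\psi_j\om]/\Psi$, with $0/0=0$. By \eqref{3.2},
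$$
\int f\Psi\,dx=-\sum_j\int(H_{\eps}f_j)\psi_j\,d\om
\le Cc_1\|f\|_X\Big\|\Big(\sum_j\psi_j^2\Big)^{1/2}\Big\|_{L^r(\om)}.
$$
Letting $\eps\to0$ and using Fatou's lemma gives \eqref{3.1}.

\subsection{Proof of Theorem \ref{thm3.1} (II)}
Let $T=c_2+c_3$. The main step is the following construction.

\begin{lemma}\label{lem3.2}
Assume {\rm(b)} and {\rm(c)}. Let $f\in L^1_c$ and $h$ satisfy
$\|f\|_X=\|h\|_{L^r(\om)}=1$. Then there are $b\in\cB$, with $\sg=\sg_b$
locally integrable, and $G\in A_2(\sg)$, $g\in A_2(\om)$, with $A_2$ constants
at most $C$, such that \eqref{2.2} holds with $CT$ in place of $T$ and
\begin{equation}\label{3.3}
\int|f/\sg|^2G\,d\sg\le C,\qquad\int|h|^2g\,d\om\le C.
\end{equation}
If $p=q=2$, one can take $G=g=1$.
\end{lemma}

The lemma and Proposition \ref{prp2.4} give
$$
\int|Hf||h|\,d\om
\le\Big(\int|Hf|^2\frac{d\om}g\Big)^{1/2}\Big(\int|h|^2g\,d\om\Big)^{1/2}
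\le CT.
$$
Taking the supremum over $h$ and $I_0$ yields (a). It remains to prove the
lemma.

\smallskip\noindent{\bf A compact set of weights}\ \
Choose disjoint closed intervals $I_1,I_2$ of positive $u$-measure. Off $I_j$
the function $|H[u1_{I_j}]|$ is bounded below on bounded sets. So (c) shows
that $1_{[-n,n]}\in X'$ for all $n\ge1$. Let $b_n$ be the corresponding weight
from Lemma \ref{lem2.2} (iii), and let $b_*=\sum2^{-n}b_n$. Then $b_*\in\cB$
and $\sg_{b_*}$ is locally integrable. The set
$$
\cK=\{(b_*+b')/2:\ b'\in\cB\cup\{0\}\}\subset\cB
$$
is convex, and it is compact in $L^1_{\rm loc}$. On $\cK$ we have
$\sg_b\le C\sg_{b_*}$. By dominated convergence, $b\mapsto\sg_b$ is continuous
from $\cK$ to $L^1_{\rm loc}$.

For $b\in\cK$ put
$$
m_b=M_{\sg_b}[f/\sg_b],\qquad F_b=m_b\sg_b.
$$
Since $\sg_b^pbv=\sg_b$, the maximal theorem and Lemma \ref{lem2.2} (i) give
\begin{equation}\label{3.4}
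\int F_b^p\,bv\,dx=\int m_b^p\,d\sg_b\le C\int|f|^pbv\,dx\le C_1.
\end{equation}

The map $b\mapsto m_b$ is continuous for local convergence in measure. Indeed,
let $Q$ be an interval containing the support of $f$. For $x\in Q$ only
intervals $I\subset Q$ matter in $m_b(x)=\sup_{I\ni x}\sg_b(I)^{-1}\int_I|f|$.
For these,
$$
|\sg_{\tilde b}(I)/\sg_b(I)-1|\le M_{\sg_b}[1_Q(\sg_{\tilde b}/\sg_b-1)](x).
$$
By the weak type inequality, the right side tends to zero in measure on $Q$ as
$\tilde b\to b$. Note also that $m_b$ has a positive lower bound on $Q$ which
is uniform in $b\in\cK$.

\smallskip\noindent{\bf The candidates for $G$ and $g$}\ \
If $p>2$, let $s=(p/2)'$ and let $\Gamma$ be the set of non-negative functions
in the unit ball of $L^s(\R)$, with the weak topology. If $p\le2$, let
$\Gamma$ be a single point. For $b\in\cK$, $b'\in\cB$ and $\gamma\in\Gamma$
define
$$
W(b,b',\gamma)=
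\begin{cases}
\sg_b^2F_b^{p-2}b'v,&p\le2,\\
\sg_b^2(b'v)^{2/p}\gamma,&p>2.
\end{cases}
$$
Thus $W(b,b,\gamma)$ equals $m_b^{p-2}\sg_b$ in the first case and
$\sg_b^{2/p}\gamma$ in the second. If $t_k\ge0$ and $\sum t_k=1$, then
\begin{equation}\label{3.5}
\sum_kt_kW(b,b'_k,\gamma_k)\le W\Big(b,\sum_kt_kb'_k,\gamma\Big)
\quad\text{for some }\gamma\in\Gamma.
\end{equation}
For $p>2$ this is H\"older's inequality with
$\gamma=(\sum t_k\gamma_k^s)^{1/s}$.

Call $b\in\cK$ {\it good} if $\int F_b^p\,b'v\,dx\le4C_1$ for all $b'\in\cB$,
and {\it bad} otherwise. For good $b$ and every $\xi\ge0$,
\begin{equation}\label{3.6}
\|\xi\sg_b\|_X^2\le C\sup_{b',\gamma}\int\xi^2W(b,b',\gamma)\,dx.
\end{equation}
For $p>2$ this follows from Lemma \ref{lem2.2} (i) and $L^{p/2}$ duality. For
$p\le2$ it follows from the same lemma and
$$
\int(\xi\sg_b)^pb'v\,dx
\le\Big(\int\xi^2W(b,b',\gamma)\,dx\Big)^{p/2}
\Big(\int F_b^p\,b'v\,dx\Big)^{1-p/2}.
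$$

Similarly, let $\cG=\{(M_{\om}h)^{r-2}\}$ if $r\le2$. If $r>2$, let $\cG$ be
the set of non-negative functions in the unit ball of $L^{(r/2)'}(\om)$, with
the weak topology. The same argument gives
\begin{equation}\label{3.7}
\|\zeta\|_{L^r(\om)}^2\le C\sup_{g\in\cG}\int\zeta^2g\,d\om.
\end{equation}
The spaces $\Gamma$ and $\cG$ are compact and metrizable.

\smallskip\noindent{\bf The tests}\ \
A {\it test} $i$ consists of a number $N_i\ge1$, an interval $I_i$, and two
bounded, compactly supported functions $\xi_i,\zeta_i\ge0$. It is of one of
two kinds, and it has a value $\Lambda_i(b)$:
\begin{align*}
\text{first kind:}\quad&\xi_i=1_{I_i},&
\Lambda_i(b)&=\int\min(|H[\sg_b1_{I_i}]|,N_i)\,\zeta_i\,d\om;\\
\text{second kind:}\quad&\zeta_i=1_{I_i},&
\Lambda_i(b)&=\int\min(|H[\om1_{I_i}]|,N_i)\,\xi_i\,d\sg_b.
\end{align*}
Since $H$ is of weak type $(1,1)$, each $\Lambda_i$ is continuous on $\cK$.
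Put
$$
R_i(b,b',\gamma,g)=\int\xi_i^2W(b,b',\gamma)\,dx+\int\zeta_i^2g\,d\om
\in[0,\8].
$$
By Fatou's lemma, $R_i$ is lower semicontinuous in $b$ when $b',\gamma,g$ are
fixed. The formulas for $W(b,b,\gamma)$ show that $R_i(b,b,\gamma,g)$ is
finite and continuous on $\cK\times\Gamma\times\cG$. Here we use dominated
convergence if $p\le2$, and the continuity of $b\mapsto\sg_b^{2/p}$ into
$L^{p/2}_{\rm loc}$ if $p>2$.

Let $\cT$ be a finite set of tests and let $b$ be good. We claim that, with
$A=CT$, there are $b',\gamma,g$ such that
\begin{equation}\label{3.8}
\Lambda_i(b)<AR_i(b,b',\gamma,g)+1/N_i\quad\text{for all }i\in\cT.
\end{equation}
For a probability vector $(\al_i)_{i\in\cT}$ put
$\xi=(\sum\al_i\xi_i^2)^{1/2}$ and $\zeta=(\sum\al_i\zeta_i^2)^{1/2}$. Apply
the Cauchy--Schwarz inequality in $i$. Then use (b) for the tests of the first
kind and \eqref{3.1} for those of the second kind. With \eqref{3.6} and
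\eqref{3.7}, this gives
\begin{equation}\label{3.9}
\sum_i\al_i\Lambda_i(b)
\le T\big(\|\xi\sg_b\|_X^2+\|\zeta\|_{L^r(\om)}^2\big)
\le A\sup_{b',\gamma,g}\sum_i\al_iR_i(b,b',\gamma,g).
\end{equation}
Let $D$ be the set of $y\in\R^{\cT}$ such that, for some $b',\gamma,g$, we
have $y_i\le AR_i(b,b',\gamma,g)$ for all $i$. By \eqref{3.5} this set is
convex, and it is stable under decreasing the coordinates. If the point
$(\Lambda_i(b)-1/(2N_i))_i$ were outside $D$, it could be separated from $D$
by a probability vector. That contradicts \eqref{3.9}, so \eqref{3.8} holds.

\smallskip\noindent{\bf A fixed point}\ \
We now arrange that $b'=b$. To each $b_0\in\cK$ we attach an open
neighbourhood $U$ and some data, as follows.
\begin{itemize}
\item If $b_0$ is good, choose $b',\gamma,g$ satisfying \eqref{3.8} at $b_0$.
By semicontinuity, \eqref{3.8} holds with the same data for all $b$ in a
neighbourhood $U$.
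\item If $b_0$ is bad, choose $b'\in\cB$ with $\int F_{b_0}^p\,b'v>4C_1$. By
Fatou's lemma, $\int F_b^p\,b'v>4C_1$ for all $b$ in a neighbourhood $U$.
\end{itemize}
Take a finite subcover $\{U_k\}$, with data $b'_k$ (and $\gamma_k,g_k$ for the
good indices), and a partition of unity $\{\chi_k\}$ subordinate to it. The
continuous map
$$
b\mapsto\frac12\Big(b_*+\sum_k\chi_k(b)b'_k\Big)
$$
sends $\cK$ into a finite-dimensional compact convex subset of $\cK$. By
Brouwer's theorem it has a fixed point $b$. (This use of a partition of unity
is Browder's \cite{Br}.)

If the sum of $\chi_k(b)$ over the bad indices were at least $1/2$, we would
have $\int F_b^p\,bv>C_1$, contrary to \eqref{3.4}. So the good indices carry
at least half of the weight. Normalize their $\chi_k(b)$ to a probability
vector $(t_k)$. Then $\sum t_kb'_k\le4b$. Averaging \eqref{3.8} and using
\eqref{3.5}, we find $\gamma\in\Gamma$ and $g\in\cG$ with
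\begin{equation}\label{3.10}
\Lambda_i(b)\le4AR_i(b,b,\gamma,g)+1/N_i
\end{equation}
for all $i\in\cT$. Each inequality \eqref{3.10} defines a closed subset of the
compact space $\cK\times\Gamma\times\cG$, and we have shown that these sets
have the finite intersection property. Hence one triple $(b,\gamma,g)$
satisfies \eqref{3.10} for all tests.

\smallskip\noindent{\bf The weights $G$ and $g$}\ \
Put $\sg=\sg_b$ and $G=W(b,b,\gamma)/\sg$.

If $p\le2$, then $G=m_b^{p-2}\in A_2(\sg)$. Since $m_b\ge|f|/\sg$, we have
$\int|f/\sg|^2G\,d\sg\le\int|f|^pbv\le C$.

If $p>2$, then $\|G\|_{L^s(\sg)}\le1$. Enlarging $G$ if necessary, we may
assume that it is not zero. Replace it by the larger function
$(M_{\sg}[G^t])^{1/t}$, where $1<t<s$ is fixed. The new $G$ lies in
$A_1(\sg)$ and has $\|G\|_{L^s(\sg)}\le C$. H\"older's inequality gives the
first bound in \eqref{3.3}.

Treat $g$ in the same way, according as $r\le2$ or $r>2$. This gives
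$g\in A_2(\om)$ and the second bound in \eqref{3.3}. If $p=q=2$, then $G=g=1$.

Letting $N_i\to\8$ in \eqref{3.10}, we obtain, for every interval $I$ and
every bounded $\zeta\ge0$,
$$
\int|H[\sg1_I]|\,\zeta\,d\om\le4A\int_IG\,d\sg+4A\int\zeta^2g\,d\om.
$$
Take $\zeta=\min(|H[\sg1_I]|/(8Ag),n)1_{[-n,n]}$. The last term is finite and
is at most half of the left side, so it can be absorbed. As $n\to\8$ we get
the first inequality in \eqref{2.2} with $8A$ in place of $T$. The tests of
the second kind give the second inequality in the same way. This proves Lemma
\ref{lem3.2}, and with it Theorem \ref{thm3.1}.

\section{A single auxiliary weight}\label{sec4}
Let $p=q$. The method of Proposition \ref{prp1.1} is to find, for each
interval $I_0$, one auxiliary weight $b$ such that
\begin{equation}\label{4.1}
\frac1{|I_0|^{\kappa}}\int_{I_0}|Hf|^pu\,dx\le B^p\int|f|^pbv\,dx,
\qquad f\in L^1_c.
\end{equation}
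We show that this method is complete exactly when $p=2$.

\begin{theorem}\label{thm4.1}
In the setting of Theorem \ref{thm3.1}, let $p=q=2$. Then {\rm(a)} is
equivalent to each of the following statements, and the best constants satisfy
$c_1\approx B\approx c_4$.
\begin{enumerate}
\item[{\rm(d)}] For every interval $I_0$ there is $b\in\cB$ satisfying
\eqref{4.1}.
\item[{\rm(e)}] For every interval $I_0$ there is $b\in\cB$, with $\sg_b$
locally integrable, such that for all intervals $I$
\begin{align*}
\int_{I_0}|H[\sg_b1_I]|^2u\,dx&\le c_4^2|I_0|^{\kappa}\sg_b(I),\\
\int|H[u1_{I\cap I_0}]|^2\sg_b\,dx&\le c_4^2|I_0|^{\kappa}u(I\cap I_0).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm3.1} (I) and Lemma \ref{lem3.2} show that (a) implies (e); if
$u(I_0)=0$, take $b=b_*$. Proposition \ref{prp2.4} with $G=g=1$ shows that (e)
implies (d). Lemma \ref{lem2.2} (i) shows that (d) implies (a).
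\end{proof}

In the negative result we allow every $b\ge0$ with $\int b\,d\cH^{\lm}\le1$.
The only consequence of this condition that we use is \cite[(2.3)]{Ta1}:
\begin{equation}\label{4.2}
\int|h|\,b\,dx\le\|h\|_{L^{1,\lm}}\quad\text{for all }h.
\end{equation}

\begin{theorem}\label{thm4.2}
Let $1<p<\8$, $p\ne2$ and $0<\lm=\kappa<1$. There are weights $u,v$ such that
$H$ maps $L^{p,\lm}(v)$ into $L^{p,\lm}(u)$, while for each $B<\8$ there is an
interval $I_0$ for which no $b\ge0$ satisfies both \eqref{4.1} and
\eqref{4.2}.
\end{theorem}

For a finite matrix $A$, let $\|A\|$ be its norm from $\ell^{\8}$ to $\ell^p$.
Let $\pi(A)$ be the least $B$ such that, for some $w_j\ge0$ with
$\sum w_j\le1$,
\begin{equation}\label{4.3}
\|A\xi\|_{\ell^p}^p\le B^p\sum_jw_j|\xi_j|^p\quad\text{for all }\xi.
\end{equation}
This is the $p$-summing norm. By compactness of the set of $w$, it is lower
semicontinuous in $A$. Call $A$ a {\it Cauchy matrix} if
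$A_{ij}=s_it_j/(x_i-y_j)$, where $s_i,t_j>0$ and the points $x_i,y_j\in\R$ are
all distinct.

Rademacher and stable variables are the classical obstructions to
factorization through $L^p$ (see \cite{Ma}). We realize them by Cauchy
matrices, placing points in the gaps of a Cantor construction as in the
example of \cite{LSU}.

\begin{lemma}\label{lem4.3}
If $p\ne2$, then $\pi(A)/\|A\|$ is unbounded over Cauchy matrices.
\end{lemma}

\begin{proof}
Let $\Theta\subset\R\setminus\{0\}$ be finite and symmetric. Give $\Theta^m$
the uniform probability $\bP$, and let $\vartheta_1,\dots,\vartheta_m$ be the
coordinates. For a word $\al\in\Theta^k$, $0\le k<m$, let $\bP(\al)$ be the
probability that $\ell\in\Theta^m$ begins with $\al$. Put
$\phi_{\al}(\ell)=\vartheta_{k+1}(\ell)$ if it does, and $\phi_{\al}(\ell)=0$
otherwise.

To each word $\al$ of length $k\le m$ assign the point
$z_{\al}=\sum_{j=1}^k\eps^{j-1}/\al_j$. These points are distinct for small
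$\eps$. Let $k<m$ and $\ell\in\Theta^m$. If $\ell$ begins with $\al$, then
$z_{\ell}-z_{\al}=\eps^k/\ell_{k+1}+O(\eps^{k+1})$. Otherwise
$|z_{\ell}-z_{\al}|\ge c\eps^{k-1}$. Therefore
$$
\frac{\eps^k}{z_{\ell}-z_{\al}}\to\phi_{\al}(\ell)\quad\text{as }\eps\to0.
$$
So the matrix $(\phi_{\al}(\ell))$ and its transpose, with any positive row
and column factors, are limits of Cauchy matrices. It suffices to make the
ratio large for such a limit.

Suppose that $p<2$. Take $\Theta=\{-1,1\}$ and
$A_{\ell\al}=\bP(\ell)^{1/p}\phi_{\al}(\ell)$. The $\phi_{\al}$ are
orthogonal, so $\|A\|\le m^{1/2}$. Applying \eqref{4.3} to the unit vectors
and summing gives $\pi(A)^p\ge\sum_{\al}\E|\phi_{\al}|^p=m$. The ratio is at
least $m^{1/p-1/2}$.

Suppose that $p>2$, and write $s=p'<2$. Take
$\Theta=\{\pm(n/i)^{1/s}:1\le i\le n\}$, so that
$$
\bP(|\vartheta_k|>t)\le t^{-s},\qquad\E|\vartheta_k|^s\ge\log n.
$$
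Let $A_{\al\ell}=\bP(\al)^{-1/s}\bP(\ell)\phi_{\al}(\ell)$. By duality,
$\|A\|$ is the supremum of $\E|\sum_k\xi_k\vartheta_k|$, where $\xi_k$ depends
only on $\vartheta_1,\dots,\vartheta_{k-1}$ and $\sum_k\E|\xi_k|^s\le1$. Put
$d_k=\xi_k\vartheta_k$. The tail bound gives
$$
\E\,d_k^21_{\{|d_k|\le1\}}+\E\,|d_k|1_{\{|d_k|>1\}}\le C\,\E|\xi_k|^s.
$$
By symmetry the functions $d_k1_{\{|d_k|\le1\}}$ are orthogonal. Hence
$\|A\|\le C$, with $C$ depending only on $p$.

If \eqref{4.3} holds, then each row satisfies
$\sum_{\ell}|A_{\al\ell}|^sw_{\ell}^{1-s}\le B^s$. Multiply by $\bP(\al)$ and
sum over $\al$. With $Z=(m^{-1}\sum_k|\vartheta_k|^s)^{1/s}$ this gives
$\sum_{\ell}\bP(\ell)^sZ(\ell)^sw_{\ell}^{1-s}\le B^s$. By H\"older's
inequality, $\E Z\le B$. As $m\to\8$, the law of large numbers gives
$\E Z\to(\E|\vartheta_1|^s)^{1/s}\ge(\log n)^{1/s}$. Since $n$ is arbitrary,
the lemma follows.
\end{proof}

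\begin{proof}[Proof of Theorem \ref{thm4.2}]
Fix a Cauchy matrix $A$. After an affine change, its points lie in $(0,1)$. We
first construct $u,v$ such that $H:L^{p,\lm}(v)\to L^{p,\lm}(u)$ has norm at
most $C\|A\|$, while \eqref{4.1} and \eqref{4.2} with $I_0=[0,1]$ force
$B\ge\pi(A)/2$.

Choose $a>0$ with $(1+2a)\lm\le1$. Let $N$ be large, $\rho=N^{-1-a}$ and
$\dl=N^{-1-2a}$, and let $\eps<\dl$ be small in terms of $N$. For $0\le k<N$,
let $E_{ki}$ be the interval of length $\dl$ centred at $k/N+\rho x_i$, and
let $J_{kj}$ be the interval of length $\eps$ centred at $k/N+\rho y_j$.
Define
$$
u=\frac{s_i^p}{N\dl}\ \text{ on }E_{ki},
\qquad
v=\frac{\eps^{p-1+\lm}}{(\rho t_j)^p}\ \text{ on }J_{kj}.
$$
Elsewhere let $u=0$, and let $v$ be a large constant $V$.

Let $\|f\|_{L^{p,\lm}(v)}\le1$. The weight $u$ is bounded, and $H$ is bounded
on the unweighted Morrey space (see \cite{Sam}). So, if $V$ is large, the part
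of $f$ outside the $J_{kj}$ contributes at most $\|A\|$. Assume then that $f$
is supported in the $J_{kj}$. H\"older's inequality gives
$\int_{J_{kj}}|f|\le\rho t_j$. Hence the vectors $\xi^k$ with entries
$\xi^k_j=(\rho t_j)^{-1}\int_{J_{kj}}f$ lie in the unit ball of $\ell^{\8}$.
For $x\in E_{ki}$,
$$
s_iHf(x)=(A\xi^k)_i+O_A(\dl/\rho+\rho N\log N),
$$
where the second error term comes from the intervals $J_{lj}$ with $l\ne k$.
The error tends to zero as $N\to\8$. Put $e=(2\|A\|)^p$. For large $N$, the
function $|Hf|^pu$ is at most $e/(N\dl)$, and its integral over each
$[k/N,(k+1)/N]$ is at most $e/N$. Since $1/N\le\dl^{\lm}$,
$$
\int_I|Hf|^pu\,dx\le e\min\Big(\frac{|I|}{N\dl},\ |I|+\frac2N,\ 1\Big)
\le3e|I|^{\lm}.
$$
This is the upper bound.

Now let $b$ satisfy \eqref{4.1} and \eqref{4.2} with $I_0=[0,1]$. For small
$\eps$, the function $\eps^{\lm-1}\sum_{k,j}1_{J_{kj}}$ has $L^{1,\lm}$ norm
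at most one. So for some $k$ the numbers $w_j=N\eps^{\lm-1}b(J_{kj})$ satisfy
$\sum_jw_j\le1$. Apply \eqref{4.1} to
$f=\eps^{-1}\sum_j\rho t_j\xi_j1_{J_{kj}}$, and use Jensen's inequality on
each $E_{ki}$. This gives \eqref{4.3} for the matrix
$$
A'_{ij}=\frac{\rho s_it_j}{\dl\eps}
\int_{E_{ki}}\int_{J_{kj}}\frac{dy\,dx}{x-y}.
$$
Since $A'\to A$ as $N\to\8$, we get $B\ge\pi(A)/2$ for large $N$. Only
functions $f$ supported in $[0,1]$ were used.

Finally we combine these examples. By Lemma \ref{lem4.3}, after multiplying
$u$ by a constant, we have pairs $(u_n,v_n)$ for which the norm of $H$ is at
most $2^{-n}$ and $B\ge n$ is forced. Move the $n$th pair affinely from
$[0,1]$ to $I_n=[2n,2n+d_n]$, and multiply both weights by $d_n^{\lm}$. This
preserves both properties, now with $I_0=I_n$. Originally $u_n$, $v_n$ and
$1/v_n$ were bounded. So, for small $d_n\le1$, the new weights satisfy
$$
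v_n\le1,\qquad\|1\|_{L^{p,\lm}(u_n)}\le2^{-n},\qquad
\int_{I_n}|f|\,dx\le2^{-n}\|f1_{I_n}\|_{L^{p,\lm}(v_n)}.
$$
Let $u=\sum u_n$. Let $v=v_n$ on $I_n$, and $v=1$ elsewhere. Suppose that
$\|f\|_{L^{p,\lm}(v)}\le1$, and let $f_n$ be the restriction of $f$ to
$\bigcup_{l\ne n}I_l$. Then $|Hf_n|\le1$ on $I_n$ and
$\|f-f_n\|_{L^{p,\lm}(v_n)}\le1$. Hence
$\|Hf\|_{L^{p,\lm}(u_n)}\le2^{1-n}$, and summing over $n$ gives the Morrey
inequality. On the other hand, $I_0=I_n$ forces $B\ge n$.
\end{proof}

\section{Appendix}\label{sec5}
The family of test functions in Theorem \ref{thm3.1} (b) is large when
$v^{1-p'}$ is concentrated near a thin set. Some modification of $v^{1-p'}$ is
unavoidable in that case. For instance, $H$ is bounded on
$L^{p,\lm}(|x|^{\al})$ when $p-1\le\al<p-1+\lm$ \cite{Sam}, and then
$v^{1-p'}$ is not even locally integrable. In the absence of such
concentration, one test function for each interval is enough.

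\begin{proposition}\label{prp5.1}
Suppose that $\sg=v^{1-p'}$ is a weight satisfying \eqref{2.1} for some
$\dl>\lm$. Then Theorem \ref{thm3.1} remains true if {\rm(b)} is replaced by
the same inequality with the single weight $\sg$ in place of all the $\sg_b$.
The constant $C$ now depends also on the constants in \eqref{2.1}.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{3.2}. For sufficiency we prove the conclusion of
Lemma \ref{lem3.2} with this $\sg$. Choose $\lm<\theta<\min(\dl,1)$. By Lemma
\ref{lem2.2}, $\cB\subset A_1(\sg)$ uniformly, $\cB\cup\{0\}$ is compact in
$L^1_{\rm loc}(\sg)$, and
$$
\|\xi\sg\|_X^p\approx\sup_{b\in\cB}\int|\xi|^pb\,d\sg.
$$
Put $m=M_{\sg}[f/\sg]$. Muckenhoupt's theorem gives $\int m^pb\,d\sg\le C$ for
all $b\in\cB$. Define
$$
G(b,\gamma)=bm^{p-2}\quad(p\le2),
\qquad
G(b,\gamma)=b^{2/p}\gamma\quad(p>2),
$$
where $\gamma\ge0$ now runs over the unit ball of $L^s(\sg)$, $s=(p/2)'$.

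Use $G(b',\gamma)\sg$ in place of $W(b,b',\gamma)$, and $\sg$ in place of
$\sg_b$ in the tests. Then \eqref{3.5} and \eqref{3.6} hold, and the
separation argument gives \eqref{3.8} for every finite set of tests. The
values of the tests no longer depend on an auxiliary weight, so no fixed point
is needed. By compactness there is one triple $(b,\gamma,g)$, with
$b\in\cB\cup\{0\}$, such that $\Lambda_i\le AR_i+1/N_i$ for all tests. If
$b=0$, replace it by any element of $\cB$.

If $p\le2$, then $G=b/m^{2-p}$ is a quotient of two $A_1(\sg)$ weights, so it
lies in $A_2(\sg)$. Also $\int|f/\sg|^2G\,d\sg\le\int|f|^pbv\le C$.

If $p>2$, then $G/b$ has norm at most one in $L^s(b\sg)$. Majorize it, as
before, by a weight $G_1\in A_1(b\sg)$ with $\|G_1\|_{L^s(b\sg)}\le C$, and
replace $G$ by $bG_1$. For each interval $I$,
$$
\int_IbG_1\,d\sg\le C\operatorname*{ess\,inf}_IG_1\int_Ib\,d\sg
\le C\sg(I)\operatorname*{ess\,inf}_I(bG_1).
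$$
Thus $G\in A_1(\sg)$, and H\"older's inequality gives the first bound in
\eqref{3.3}.

The treatment of $g$ and the derivation of \eqref{2.2} are unchanged.
Proposition \ref{prp2.4} now gives (a).
\end{proof}

\end{document}
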